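# Optimal dimension-free rates for projection robust Wasserstein distances

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $p>1$. We prove that empirical measures converge in the $k$-dimensional projection robust $p$-Wasserstein distance at the rate $n^{-1/\max(k,2p)}$, in any Hilbert space, assuming only a moment of order $q>2p$. The rate is optimal. It has no logarithmic factor even when $k=2p$, so it also removes the critical logarithm from the Fournier–Guillin bound for the ordinary Wasserstein distance. A refinement in terms of one-dimensional moments determines exactly how fast the ambient dimension may grow with $n$ for measures with subexponential marginals.

## 1. Introduction

Let $\mu$ be a probability measure on a separable real Hilbert space $\mathcal H$. Let $X,X_1,X_2,\dots$ be independent with law $\mu$, and let $\mu_n=\frac1n\sum_{l\le n}\delta_{X_l}$. Write $\mathcal E$ for the set of linear maps $\mathcal H\to\mathbb R^k$ of norm at most 1, and put
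$$\mathrm{PW}_{p,k}(\mu,\nu)=\sup_{E\in\mathcal E}W_p(E_\#\mu,E_\#\nu).$$
If $k\le\dim\mathcal H$, each $E\in\mathcal E$ is an orthogonal projection of rank $k$ followed by a contraction. So this is the usual projection robust Wasserstein distance.

### 1.1 Previous results

Let $\varrho_n=n^{-1/\max(k,2p)}$, multiplied by $(\log n)^{1/p}$ when $k=2p$. For $\mathcal H=\mathbb R^d$, Lin, Zheng, Chen, Cuturi and Jordan [12, Theorems 3.5 and 3.6] bound $\mathbb E\,\mathrm{PW}_{p,k}(\mu_n,\mu)$ by a constant times
$$\varrho_n+n^{\frac12-\frac1p}\sqrt{dk\log n}+n^{-\frac1p}dk\log n \tag{1}$$
under a projection Bernstein condition, and by a constant times
$$\varrho_n+n^{-\frac1{\max(2,p)}}\sqrt{dk\log n}+n^{-\frac1p}dk\log n \tag{2}$$
under a projection Poincaré inequality. The constants depend on moments and tail parameters of $\mu$. Niles-Weed and Rigollet [15] proved a related bound under a transport inequality. The strongest other results I know are the following.

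* **Order $p=1$.** Boedihardjo [5] proved the dimension-free rates $n^{-1/2}$, $n^{-1/2}\log n$ and $n^{-1/k}$ for $k=1$, $k=2$ and $k\ge3$. Bartl and Mendelson [4] treat general classes of one-dimensional marginals.
* **Order $p>1$, bounded support.** Comparing $W_p^p$ with $W_1$ turns the bounds of [5] into dimension-free rates. For $k=1$ this gives the optimal $n^{-1/(2p)}$. For $k\ge3$ it gives only $n^{-1/(pk)}$.
* **Order $p>1$, $k=1$.** Under a moment of order $q>2p$, Han, Rush and Wiesel [10] bound $\mathbb E\,\mathrm{PW}_{p,1}^p$ by $\sqrt{d/n}$ times a power of $\log n$. In infinite dimension they assume spectral decay. Bartl and Mendelson [3] bound $\mathrm{PW}_{2,1}$ by $(d/n)^{1/4}$ plus a sample covariance error, for isotropic $\mu$ with bounded marginal moments of order $q>4$. Faster rates hold for log-concave measures [3, 14].
* **No projection.** On $\mathbb R^k$ with $q>2p$, Fournier and Guillin [9, Theorem 1] give $\mathbb E W_p^p(\mu_n,\mu)\le C\varrho_n^p$. For $k=2p$ this is $n^{-1/2}\log n$. They raise the question of whether the logarithm can be reduced to its square root.

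### 1.2 New results

Throughout, $p>1$, $k\ge1$ and $q>2p$. The constants $C,c>0$, and those implicit in $\lesssim$ and $\asymp$, depend only on $p,k,q$. Put
$$r=\min\Big(\frac12,\frac pk\Big),\qquad \sigma=\sup_{|a|\le1}\|\langle a,X\rangle\|_{L^q},\qquad M=(\mathbb E|X|^q)^{1/q}.$$
Let $s=2p/(2-p)$ if $p<2$ and $s=\infty$ if $p\ge2$, and put
$$R_n=\frac1n\,\mathbb E\,\big\|(|X_1|,\dots,|X_n|)\big\|_{\ell_s}^p .$$
Thus $R_n=\frac1n\mathbb E\max_{l\le n}|X_l|^p$ for $p\ge2$.

**Theorem 1.** If $M<\infty$, then for every $n\ge1$,
$$\mathbb E\,\mathrm{PW}_{p,k}^p(\mu_n,\mu)\lesssim \sigma^pn^{-r}+\frac{\sigma^{p-1}M}{\sqrt n}+R_n .$$

**Corollary 2 (optimal dimension-free rate).** If $\dim\mathcal H\ge k$, then
$$\sup_{\mu:\,M\le1}\mathbb E\,\mathrm{PW}_{p,k}(\mu_n,\mu)\ \asymp\ \sup_{\mu:\,M\le1}\big(\mathbb E\,\mathrm{PW}^p_{p,k}(\mu_n,\mu)\big)^{1/p}\ \asymp\ n^{-1/\max(k,2p)} .$$

For every $p>1$, this deletes both dimension-dependent terms and the logarithm from (1) and (2). It also replaces their hypotheses by a single moment condition.

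Taking $\mathcal H=\mathbb R^k$ with $k=2p\ge3$ gives
$$\mathbb E W_p^p(\mu_n,\mu)\lesssim M^pn^{-1/2},$$
for example for $W_2$ on $\mathbb R^4$. So for $p>1$ the logarithm in [9] can be removed entirely. To my knowledge, this special case is new as well. It fails for $(p,k)=(1,2)$, by the theorem of Ajtai, Komlós and Tusnády [2].

In high dimension, $M$ is typically of order $\sigma\sqrt d$, and Theorem 1 says more than Corollary 2. Let $\mathcal B_d$ be the class of laws on $\mathbb R^d$ such that $\|\langle a,X\rangle\|_{L^\ell}\le\ell$ for all $|a|\le1$ and $\ell\ge2$. Up to scaling, this is the projection Bernstein condition of [12].

**Corollary 3 (exact consistency threshold).** For $\mu\in\mathcal B_d$ and $n\ge\max(d,2)$,
$$\mathbb E\,\mathrm{PW}_{p,k}(\mu_n,\mu)\le C_{p,k}\Big(n^{-1/k}+(d/n)^{1/(2p)}+n^{-1/p}\sqrt{d\log n}\Big).$$
For $d=d(n)$, the quantity $\sup_{\mu\in\mathcal B_d}\mathbb E\,\mathrm{PW}_{p,k}(\mu_n,\mu)$ tends to zero if and only if $d=o(n)$ and $d\log n=o(n^{2/p})$.

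By comparison, (1) never tends to zero when $p\ge2$, and (2) requires $d\log n=o(n^{1/p})$.

I do not treat $p=1$ or track the dependence of the constants on $k$. I also do not claim that the middle term of Corollary 3 is optimal as a rate.

### 1.3 Method and standard tools

We decompose space into scales and shells, as in [8, 9]. As in [5], we use Gaussian processes to separate the choice of projection from the choice of test function. There are two main new ingredients.

The first is a multiscale transport inequality in which a discrepancy is charged only to the extent that it exceeds the local mass (Section 2). In the critical case, the resulting sum over scales telescopes (Section 3). The second is a bound on large marginal values, proved with the perceptron algorithm (Section 5).

We use the following standard facts (see [6]).

* **(G1) Sudakov–Fernique.** If the increments of one centered Gaussian process are dominated in $L^2$ by those of another, then its expected supremum is no larger.
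* **(G2) Sudakov.** If a centered Gaussian process contains $N$ variables at mutual $L^2$-distance at least $\varepsilon$, then its expected supremum is at least $c\varepsilon\sqrt{\log N}$.
* **(G3) Concentration.** If $Z_1,\dots,Z_N$ are $L$-Lipschitz functions of a standard Gaussian vector, then $\mathbb E\max_i(Z_i-\mathbb EZ_i)\le L\sqrt{2\log N}$.

It suffices to prove Theorem 1 in finite dimension. Indeed, let $\Pi$ run through finite-rank orthogonal projections increasing to the identity. Replacing $X$ by $\Pi X$ does not increase $\sigma$, $M$ or $R_n$. It changes the $L^p$ norm of $\mathrm{PW}_{p,k}(\mu_n,\mu)$ by at most $2(\mathbb E|X-\Pi X|^p)^{1/p}$, which tends to zero. By scaling we may also assume $\sigma=1$. Both reductions are in force until Theorem 1 is proved. We write $\lambda(f)=\int f\,d\lambda$.

## 2. A multiscale transport inequality

In this section $\alpha,\beta$ are probability measures on $\mathbb R^k$ with finite $p$-th moments, $\lambda=\alpha-\beta$, and $m=\alpha+\beta$.

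**Lemma 4.** For every $\varepsilon>0$ there are a bounded 1-Lipschitz function $\rho>0$ and a bounded Lipschitz function $u$ such that $|\nabla u|\lesssim\rho^{p-1}$ almost everywhere and
$$W_p^p(\alpha,\beta)-\varepsilon\le\lambda(u)-2^{-p-1}m(\rho^p).$$

*Proof.* We regularize dual potentials at a variable radius, in the spirit of Whitney's extension theorem. By Kantorovich duality [19, Theorem 5.10], there are bounded continuous $\phi,\psi$ with $\phi(x)-\psi(y)<|x-y|^p$ for all $x,y$ and $\alpha(\phi)-\beta(\psi)\ge W_p^p(\alpha,\beta)-\varepsilon$.

Let $\Phi(x,h)$ be the maximum of $\phi$, and $\Psi(x,h)$ the minimum of $\psi$, on the closed ball $B(x,h)$. The function
$$h\mapsto\Phi(x,h)-\Psi(x,h)+h^p$$
is continuous, strictly increasing, negative at $0$ and unbounded. Let $\rho(x)>0$ be its zero. Then $\rho$ is bounded. It is 1-Lipschitz because $B(x',\rho(x)+|x-x'|)\supset B(x,\rho(x))$.

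Define the bounded continuous function
$$v(x)=\Phi(x,\rho(x))+\tfrac12\rho(x)^p=\Psi(x,\rho(x))-\tfrac12\rho(x)^p .$$
Using the first formula at one point and the second at the other gives
$$|v(x)-v(x')|\le2\big(|x-x'|+\rho(x)+\rho(x')\big)^p. \tag{3}$$

Let $u(y)$ be the mean of $v$ over $B(y,\rho(y)/2)$. For $x$ in this ball, $\rho(x)\ge\rho(y)/2\ge|x-y|$. Hence
$$\phi(y)+2^{-p-1}\rho(y)^p\le v(x)\le\psi(y)-2^{-p-1}\rho(y)^p .$$
The same bounds hold for $u(y)$. Integrating them against $\alpha$ and $\beta$ gives the asserted inequality.

Finally, let $|y-y'|\le\rho(y)/4$. The balls defining $u(y)$ and $u(y')$ lie in $B(y,\rho(y))$, on which $v$ has oscillation at most $C\rho(y)^p$ by (3). Their centers and radii differ by at most $|y-y'|$, so their uniform distributions are within total variation distance $C|y-y'|/\rho(y)$. Thus $|u(y)-u(y')|\lesssim\rho(y)^{p-1}|y-y'|$. ∎

**Cubes.** We use a variant of the three-lattice construction [11]. A *cube* is a set $Q=h(z+[-1,1)^k)$ with scale $h=h_Q\in3^{\mathbb Z}$ and index $z\in\mathbb Z^k$. The cubes of one scale cover each point $2^k$ times.

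Trisecting the sides of $Q$ gives its $3^k$ *children*, which are the cubes of scale $h/3$ with indices in $3z+\{-2,0,2\}^k$. Since $-2,0,2$ represent the three residues modulo 3, every cube has exactly one parent. Let $\mathcal D_j(Q)$ be the set of the $3^{jk}$ descendants of $Q$ of generation $j\ge0$. They partition $Q$.

Define
$$\varphi_Q(y)=\prod_{\ell=1}^k\min\big(1,(2-3|y_\ell/h-z_\ell|)_+\big),\qquad \chi_Q(y)=\min\big(1,(3-2|y/h-z|_\infty)_+\big).$$
Then $\varphi_Q\le1_Q\le\chi_Q$, and $\chi_Q$ is supported in $h(z+[-\frac32,\frac32]^k)$. Both functions are $(C/h)$-Lipschitz. The $\varphi_Q$ of scale $h$ form a partition of unity, and each is constant on $[-h/3,h/3]^k$.

Define the seminorm
$$b_Q(\lambda)=\sum_{Q':\,h_{Q'}=h_Q/3}|\lambda(\varphi_Q\varphi_{Q'})| .$$
If $\varphi_Q\varphi_{Q'}\not\equiv0$, then the index $z'$ of $Q'$ satisfies $|z'-3z|_\infty\le2$. So there are at most $5^k$ such $Q'$, and all lie in $Q$.

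**Proposition 5.** There is $c\in(0,1]$ such that, with $\kappa_j=c\,9^{-j}$,
$$W_p^p(\alpha,\beta)\lesssim\sum_{j\ge0}3^{-j(p-1)}\sum_Qh_Q^p\operatorname*{avg}_{P\in\mathcal D_j(Q)}\big(b_Q(\lambda)-\kappa_j3^{jk}m(\chi_P)\big)_+ .$$

*Proof.* Take $u,\rho$ from Lemma 4. Write $[f]_Q$ for the Lebesgue mean of $f$ over $Q$, and let $u_h=\sum_{h_Q=h}[u]_Q\varphi_Q$. The functions $u_h$ are uniformly bounded and converge pointwise to $u$ as $h\to0$. As $h\to\infty$ we have $\lambda(u_h)\to0$, because $u_h$ is constant on $[-h/3,h/3]^k$ and $\lambda(1)=0$. Moreover,
$$u_{h/3}-u_h=\sum_{h_Q=h}\ \sum_{h_{Q'}=h/3}\big([u]_{Q'}-[u]_Q\big)\varphi_Q\varphi_{Q'} .$$
Telescoping and the $L^1$ Poincaré inequality on $Q$ give
$$\lambda(u)\le C\sum_Qh_Q\,[\rho^{p-1}]_Q\,b_Q(\lambda). \tag{4}$$

Let $A\ge4\sqrt k$, and call $Q$ *fine* if $\sup_Q\rho>Ah_Q$. On a fine cube, $\inf_Q\rho\ge\frac12\sup_Q\rho$. Since $b_Q(\lambda)\le m(Q)$, the fine cubes contribute to (4) at most
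$$C\int\rho^{p-1}\sum_{h\in3^{\mathbb Z},\ h\le2\rho/A}h\ dm\le\frac CA\,m(\rho^p).$$
Fix $A$ so that this is at most $2^{-p-2}m(\rho^p)$.

Let $\mathcal P$ be the set of cubes $P$ such that $\rho\ge h_P$ on the support of $\chi_P$. Suppose $Q$ is not fine and $y\in Q$. Let $P\ni y$ be the largest descendant of $Q$, possibly $Q$ itself, with $h_P\le\rho(y)/(4\sqrt k)$. The support of $\chi_P$ has diameter $3\sqrt k\,h_P$, so $P\in\mathcal P$. Also $\rho(y)\le\max(A,12\sqrt k)\,h_P$. Therefore
$$h_Q[\rho^{p-1}]_Q\lesssim h_Q^p\sum_{j\ge0}3^{-j(p-1)}\operatorname*{avg}_{P\in\mathcal D_j(Q)}1_{\mathcal P}(P). \tag{5}$$

On the other hand, bounded overlap at each scale gives $\sum_{P\in\mathcal P}h_P^p\chi_P\lesssim\rho^p$. For each $j$, every cube $P$ lies in exactly one $\mathcal D_j(Q)$. Summing over $j$ with weights $3^{-j}$ gives
$$\sum_{j\ge0}3^{-j(p-1)}\sum_Qh_Q^p\operatorname*{avg}_{P\in\mathcal D_j(Q)}1_{\mathcal P}(P)\,9^{-j}3^{jk}m(\chi_P)\lesssim m(\rho^p). \tag{6}$$

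In Lemma 4, the fine cubes use up at most half of the negative term. Apply (5) to the other cubes and (6) to the remaining half. Then take positive parts term by term, drop the indicator $1_{\mathcal P}$, and let $\varepsilon\to0$. ∎

**Shells.** Call a cube *central* if $h\ge1$ and $|z|_\infty\le1$. The parent of a cube with index $z$ has an index of sup-norm at most $(|z|_\infty+2)/3$. So every cube has a central ancestor.

For $t\in\{1,3,9,\dots\}$, let $\mathcal C_{t,0}$ be the set of central cubes of scale $t$, and let $\mathcal C_{t,1}$ be the set of their non-central children. For $i\ge1$, let $\mathcal C_{t,i+1}$ be the set of all children of cubes in $\mathcal C_{t,i}$. Every cube lies in one of these families. The family $\mathcal C_{t,i}$ consists of at most $3^{k(i+1)}$ cubes of scale $3^{-i}t$.

Put $A_1=\{|y|_\infty\le3\}$, and $A_t=\{t/9\le|y|_\infty\le3t\}$ for $t\ge3$. Then
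$$\operatorname{supp}\chi_Q\subset A_t\qquad\text{for }Q\in\mathcal C_{t,i},\ i\ge1. \tag{7}$$
Indeed, such a $Q$ lies in $\{|y|_\infty\le2t\}$, and also in $\{|y|_\infty\ge t/3\}$ if $t\ge3$. The support of $\chi_Q$ extends at most $t/6$ beyond $Q$ in sup-norm.

Proposition 5 now reads
$$W_p^p(\alpha,\beta)\lesssim\sum_tt^pF_t(\lambda,m),\qquad F_t=\sum_{j\ge0}3^{-j(p-1)}\sum_{i\ge0}3^{-ip}G_{t,i,j}, \tag{8}$$
where
$$G_{t,i,j}(\lambda,m)=\sum_{Q\in\mathcal C_{t,i}}\operatorname*{avg}_{P\in\mathcal D_j(Q)}\big(b_Q(\lambda)-\kappa_j3^{jk}m(\chi_P)\big)_+ .$$
This expression makes sense for every finite signed measure $\lambda$ and is convex in $\lambda$.

## 3. One shell, uniformly over projections

Let $\mathcal L_t$ be the class of $(1/t)$-Lipschitz functions on $\mathbb R^k$ that are locally constant outside $A_t$. We first dominate their increments by those of a single map.

Fix a finite $\frac15$-net $V$ of the unit sphere of $\mathbb R^k$, and let
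$$\theta(x)=\min\big((x-\tfrac1{20})_+,\,3\sqrt k\big).$$
Put $\Theta_1(y)=y$, and $\Theta_t(y)=\big(\theta(\langle v,y\rangle/t)\big)_{v\in V}$ for $t\ge3$. We claim that
$$|f(y)-f(y')|\lesssim|\Theta_t(y)-\Theta_t(y')|\qquad(f\in\mathcal L_t), \tag{9}$$
$$1_{A_t}(y)\lesssim\sum_{v\in V}\theta(\langle v,y\rangle/t)\qquad(t\ge3). \tag{10}$$

For $t=1$, (9) is clear, so let $t\ge3$. For any unit vectors $e,e'$ there is $v\in V$ with $\langle v,e\rangle\ge\frac12$ and $|\langle v,e'\rangle|\ge\frac12$. To see this, choose the sign of $e'$ so that $\langle e,e'\rangle\ge0$, and approximate the unit bisector of $e$ and $e'$.

For $y\in A_t$ and $e=y/|y|$, this $v$ satisfies $\langle v,y\rangle/t\in[\frac1{18},3\sqrt k]$. This gives (10). It also shows that, almost everywhere on any segment with direction $e'$,
$$|\partial_{e'}f|\le t^{-1}1_{A_t}\le2\sum_{v\in V}|\partial_{e'}\theta(\langle v,\cdot\rangle/t)| .$$
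Each $\theta(\langle v,\cdot\rangle/t)$ is monotone along the segment, so integration gives (9).

Now fix points $x_1,\dots,x_{2n}\in\mathcal H$. For $E\in\mathcal E$ and $\omega\in\mathbb R^n$ put
$$m_E=\frac1n\sum_{l\le2n}\delta_{Ex_l},\qquad\lambda_E^\omega=\frac1n\sum_{l\le n}\omega_l(\delta_{Ex_l}-\delta_{Ex_{n+l}}).$$
With independent standard Gaussian vectors $\mathbf g_l$, define
$$w_t=\sup_Em_E(A_t),\qquad\gamma_t=\frac1n\,\mathbb E_{\mathbf g}\sup_E\sum_{l\le2n}\langle\mathbf g_l,\Theta_t(Ex_l)\rangle .$$

**Proposition 6.** If $\omega$ is uniform on $\{-1,1\}^n$, then
$$\mathbb E_\omega\sup_EF_t(\lambda^\omega_E,m_E)\lesssim\gamma_t+w_t^{1-r}n^{-r}.$$

*Proof.* Write $w=w_t$ and $\gamma=\gamma_t$. Fix $j$, and write $G_i(E)=G_{t,i,j}(\lambda_E^\omega,m_E)$. Since $p>1$, it suffices to prove
$$\mathbb E\sup_E\sum_{i\ge0}3^{-ip}G_i(E)\lesssim(j+1)\big(\gamma+w^{1-r}n^{-r}\big). \tag{11}$$

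For $i\ge1$, let $\mathcal F_i$ be the set of all sums $\sum_{Q\in\mathcal C_{t,i}}\sum_{Q'}\pm\varphi_Q\varphi_{Q'}$, where $h_{Q'}=h_Q/3$. Then
$$\sum_{Q\in\mathcal C_{t,i}}b_Q(\lambda)=\max_{f\in\mathcal F_i}\lambda(f),\qquad\log|\mathcal F_i|\lesssim3^{ik}. \tag{12}$$
By (7) and bounded overlap, each $f\in\mathcal F_i$ satisfies $|f|\le1_{A_t}$ and $f\in C3^i\mathcal L_t$.

**Step 1: the finest scales.** For $i\ge1$, (12) gives $G_i(E)\le w$. If $w=0$, these terms vanish. Otherwise, the indices $i\ge1$ with $3^{ik}>nw$ contribute to (11) at most
$$Cw\min\big(1,(nw)^{-p/k}\big)\le Cw^{1-r}n^{-r}.$$
We discard these indices.

The supremum of the remaining sum is convex in $\omega$. By Jensen's inequality we may replace $\omega$ by $g/\mathbb E|g_1|$, where $g$ is standard Gaussian in $\mathbb R^n$. From now on, $\lambda_E$ and $G_i(E)$ refer to this Gaussian choice.

**Step 2: a bound for each scale.** Define a pseudometric on $\mathcal E$ by
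$$\operatorname{dist}(E,E')^2=\frac1n\sum_{l\le2n}|\Theta_t(Ex_l)-\Theta_t(E'x_l)|^2 .$$
The Gaussian process defining $\gamma$ has $L^2$ increments $n^{-1/2}\operatorname{dist}(E,E')$. By (9), (G1) and the fact that $\lambda_0=0$, every $f\in L\mathcal L_t$ satisfies
$$\|\lambda_E(f)-\lambda_{E'}(f)\|_{L^2}\lesssim\frac{L\operatorname{dist}(E,E')}{\sqrt n},\qquad\mathbb E\sup_E|\lambda_E(f)|\lesssim L\gamma. \tag{13}$$

The term $i=0$ involves a bounded number of functions $\varphi_Q\varphi_{Q'}$, all in $C\mathcal L_t$. So it contributes at most $C\gamma$.

For $i\ge1$ and $f\in\mathcal F_i$, the function $\sup_E\lambda_E(f)$ is $C\sqrt{w/n}$-Lipschitz in $g$. Hence (12), (13) and (G3) give
$$3^{-ip}\,\mathbb E\sup_EG_i(E)\lesssim3^{-i(p-1)}\gamma+3^{i(k/2-p)}\sqrt{w/n}. \tag{14}$$
If $k\ne2p$, summing (14) over the indices with $3^{ik}\le nw$ proves (11).

**Step 3: thresholds in the critical case.** Let $k=2p$. Then $k\ge3$ and $p\ge\frac32$. We may assume $w>0$. Put $y_i=(3^{ik}/(nw))^{1/2}$, so that the remaining indices $i\ge1$ are those with $y_i\le1$.

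At most $C(j+1)$ of them satisfy $i\le4j$ or $y_i>\kappa_j$, and (14) handles these. It remains to treat
$$I=\{i>4j:\ y_i\le\kappa_j\}.$$
For $i\in I$ let $K_i=\min\big(i^2,(\kappa_j/y_i)^{1/3}\big)$. Since $y_i$ grows geometrically,
$$\sum_{i\in I}K_i^{-1}\lesssim1,\qquad K_i^2y_i/\kappa_j\le K_i^{-1}. \tag{15}$$

Put $a_P(E)=3^{jk}m_E(\chi_P)$ and
$$Z_i(E)=\sum_{Q\in\mathcal C_{t,i}}\operatorname*{avg}_{P\in\mathcal D_j(Q)}\Big(b_Q(\lambda_E)-K_i\sqrt{a_P(E)/n}\Big)_+ .$$
We have $K_i\sqrt{a/n}\le\kappa_ja+K_i^2/(\kappa_jn)$ for $a\ge0$, and $3^{ik-ip}/n=y_i\sqrt{w/n}$. So (15) gives
$$3^{-ip}G_i(E)\le3^{-ip}Z_i(E)+CK_i^{-1}\sqrt{w/n}.$$
It therefore suffices to prove the following two bounds:
$$\sup_E\sum_{i\in I}3^{-ip}\,\mathbb EZ_i(E)\lesssim(j+1)\sqrt{w/n}, \tag{16}$$
$$\sum_{i\in I}3^{-ip}\,\mathbb E\sup_E\big(Z_i(E)-\mathbb EZ_i(E)\big)\lesssim\gamma+\sqrt{w/n}. \tag{17}$$

**Step 4: proof of (16).** Fix $E$ and write $m=m_E$. Call $P\in\mathcal D_j(Q)$ *thin* if $3^{jk}m(P)<m(Q)/4$. Let $\eta_Q$ be the proportion of thin cubes in $\mathcal D_j(Q)$.

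We have $\mathbb E\,b_Q(\lambda_E)^2\lesssim m(Q)/n$. In particular, cubes with $m(Q)=0$ contribute nothing. For thin $P$, use $(b-x)_+\le b$. For the other $P$, use $a_P(E)\ge m(Q)/4$ and $(b-x)_+\le b^2/x$. This gives
$$\mathbb EZ_i(E)\lesssim n^{-1/2}\sum_{Q\in\mathcal C_{t,i}}(\eta_Q+K_i^{-1})\sqrt{m(Q)}. \tag{18}$$

Since $\mathcal D_j(Q)$ partitions $Q$,
$$\begin{aligned}\frac{\eta_Q\,m(Q)}4&\le\operatorname*{avg}_{P\in\mathcal D_j(Q)}\Big(\sqrt{m(Q)}-\sqrt{3^{jk}m(P)}\Big)^2\\&=2\sqrt{m(Q)}\Big(\sqrt{m(Q)}-3^{-jk/2}\sum_{P\in\mathcal D_j(Q)}\sqrt{m(P)}\Big).\end{aligned} \tag{19}$$

For $i\ge1$ let
$$H_i=3^{-ik/2}\sum_{Q\in\mathcal C_{t,i}}\sqrt{m(Q)} .$$
By Cauchy–Schwarz, this sequence is nonincreasing and $H_1\lesssim\sqrt w$. As $p=k/2$, (18) and (19) give
$$3^{-ip}\,\mathbb EZ_i(E)\lesssim n^{-1/2}\big(H_i-H_{i+j}+H_1/K_i\big).$$
Now $\sum_{i\ge1}(H_i-H_{i+j})\le jH_1$. Together with (15), this proves (16).

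**Step 5: proof of (17).** Fix $i\in I$ and put $\varepsilon=i^{-8}3^{-i-j}\sqrt w$. By (G2), $(\mathcal E,\operatorname{dist})$ has an $\varepsilon$-net $\mathcal N$ with
$$\varepsilon\sqrt{\log|\mathcal N|/n}\lesssim\gamma .$$
By (12), each $Z_i(E)$ is $C\sqrt{w/n}$-Lipschitz in $g$. So (G3) gives
$$\mathbb E\max_{E'\in\mathcal N}\big(Z_i(E')-\mathbb EZ_i(E')\big)\lesssim\gamma\sqrt w/\varepsilon=i^83^{i+j}\gamma. \tag{20}$$

Let $\Omega$ be the supremum of $|Z_i(E)-Z_i(E')|$ over $E'\in\mathcal N$ and $\operatorname{dist}(E,E')\le\varepsilon$. Passing from $\mathcal N$ to $\mathcal E$ in (20) costs at most $2\,\mathbb E\Omega$. By (12), the inequality $|\sqrt a-\sqrt{a'}|\le|a-a'|^{1/2}$ and Cauchy–Schwarz,
$$|Z_i(E)-Z_i(E')|\le\max_{f\in\mathcal F_i}(\lambda_E-\lambda_{E'})(f)+\frac{CK_i3^{ik/2}}{\sqrt n}\Big(\sum_{P\in\mathcal C_{t,i+j}}|(m_E-m_{E'})(\chi_P)|\Big)^{1/2}. \tag{21}$$

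Consider the first term of (21). For fixed $f$ and $E'$, take the supremum of $(\lambda_E-\lambda_{E'})(f)$ over the $\varepsilon$-ball around $E'$. By (13), this supremum has mean at most $C3^i\gamma$ and is $(C3^i\varepsilon/\sqrt n)$-Lipschitz in $g$. By (G3), its maximum over all pairs $(f,E')$ has mean at most
$$C3^i\gamma+\frac{C3^i\varepsilon}{\sqrt n}\Big(3^{ik/2}+\sqrt{\log|\mathcal N|}\Big)\lesssim3^i\gamma+i^{-8}3^{ik/2}\sqrt{w/n}.$$

In the second term of (21), the sum equals $(m_E-m_{E'})(f)$ for some $f=\sum_P\pm\chi_P$. This $f$ belongs to $C3^{i+j}\mathcal L_t$ and vanishes outside $A_t$. So at most $2nw$ of the differences $f(Ex_l)-f(E'x_l)$ are nonzero. By Cauchy–Schwarz and (9), the sum is at most $C\sqrt w\,3^{i+j}\varepsilon=Ci^{-8}w$. Since $K_i\le i^2$, the second term of (21) is at most $Ci^{-2}3^{ik/2}\sqrt{w/n}$.

Combining these estimates,
$$3^{-ip}\,\mathbb E\sup_E\big(Z_i(E)-\mathbb EZ_i(E)\big)\lesssim i^83^{j-i(p-1)}\gamma+i^{-2}\sqrt{w/n}.$$
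Since $j<i/4$ and $p-1\ge\frac12$, the first term is at most $i^83^{-i/4}\gamma$. Summing over $i$ proves (17). ∎

## 4. Mass and complexity of the shells

Now take $x_l=X_l$, so that $w_t$ and $\gamma_t$ are random. Recall that $\sigma=1$, and put $\Delta=M^2/n$. The next proof uses Gaussian perturbation and the variational formula for entropy, as in [7, 20].

**Lemma 7.** We have $w_1\le2$ and $\mathbb E\gamma_1\lesssim\sqrt\Delta$. If $3\le t\le\Delta^{-1/q}$, then
$$\mathbb E\gamma_t\lesssim\sqrt\Delta\,t^{-q/2}\log t,\qquad\mathbb Ew_t\lesssim t^{-q}\log t .$$

*Proof.* Let $g_1,g_2,\dots$ be independent standard Gaussians. The bound on $w_1$ is trivial, and $\mathbb E\gamma_1\le\frac kn\mathbb E|\sum_{l\le2n}g_lX_l|\lesssim\sqrt\Delta$.

For $t\ge3$ put
$$\Gamma=\frac1n\,\mathbb E\sup_{|a|\le1}\sum_{l\le n}g_l\,\theta(\langle a,X_l\rangle/t).$$
Then $\mathbb E\gamma_t\le2|V|\Gamma$. By (10), Markov's inequality and Gaussian symmetrization, $\mathbb Ew_t\lesssim t^{-q}+\Gamma$. As $\sqrt\Delta\le t^{-q/2}$, it suffices to show that $\Gamma\lesssim\sqrt\Delta\,t^{-q/2}\log t$.

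Write $X/t=Y+Y'$, where $Y=(X/t)1_{\{|X|\le Mt\}}$. Since $\theta(0)=0$, we have $\Gamma\le\Gamma_Y+\Gamma_{Y'}$, where these quantities are defined like $\Gamma$ with $Y$ or $Y'$ in place of $X/t$. By (G1),
$$\Gamma_{Y'}\le(\mathbb E|Y'|^2/n)^{1/2}\le\sqrt\Delta\,t^{-q/2}.$$

For $\Gamma_Y$, define $\zeta>0$ by $\zeta^{-2}=3200\,qM^2\log t$. Let $\pi_a$ be the Gaussian law on $\mathcal H$ with mean $a$ and covariance $\zeta^2\mathrm{Id}$.

For $|y|\le M$ put $\theta_y(x)=\mathbb E\,\theta(x+\zeta|y|g_1)$. The derivative $\theta'$ is the indicator of an interval of length at least 3. Also $\zeta|y|\le1$ and $\mathbb P(0\le g_1\le1)>\frac13$. It follows that $0\le\theta'\le3\theta_y'$ almost everywhere. So (G1), applied conditionally on the sample, gives
$$\Gamma_Y\le\frac3n\,\mathbb E\sup_{|a|\le1}\int\sum_{l\le n}g_l\,\theta(\langle\xi,Y_l\rangle)\,\pi_a(d\xi). \tag{22}$$

Let $\eta=\sqrt\Delta\,t^{q/2}\le1$. Since $\theta$ is bounded,
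$$\Lambda(\xi):=\log\mathbb E\,e^{\eta g_1\theta(\langle\xi,Y\rangle)}=\log\mathbb E\,e^{\eta^2\theta(\langle\xi,Y\rangle)^2/2}\lesssim\eta^2\,\mathbb P\big(\langle\xi,Y\rangle>\tfrac1{20}\big).$$
Hence, for $|a|\le1$,
$$\int\Lambda\,d\pi_a\lesssim\eta^2\Big(\mathbb P\big(\langle a,Y\rangle>\tfrac1{40}\big)+\mathbb P\big(\zeta Mg_1>\tfrac1{40}\big)\Big)\lesssim\eta^2t^{-q}.$$

Put $S(\xi)=\eta\sum_{l\le n}g_l\theta(\langle\xi,Y_l\rangle)-n\Lambda(\xi)$, so that $\mathbb Ee^{S(\xi)}=1$. The Donsker–Varadhan inequality gives, for all $|a|\le1$ simultaneously,
$$\int S\,d\pi_a\le\mathrm{KL}(\pi_a\,\|\,\pi_0)+\log\int e^S\,d\pi_0\le\frac1{2\zeta^2}+\log\int e^S\,d\pi_0 .$$
The last term has nonpositive expectation by Jensen's inequality. Thus (22) yields
$$\Gamma_Y\lesssim\frac1{n\eta\zeta^2}+\eta t^{-q}\lesssim\sqrt\Delta\,t^{-q/2}\log t .\qquad∎$$

## 5. Large values of the marginals

Estimates of the following type underlie heavy-tailed covariance and moment estimation [1, 17, 18]. Our proof combines a multiscale version of the perceptron argument [16] with sample compression [13].

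**Lemma 8.** If $\sigma=1$, then for every $T>0$,
$$\mathbb E\sup_{|a|\le1}\frac1n\sum_{l\le n}|\langle a,X_l\rangle|^p\,1_{\{|\langle a,X_l\rangle|\ge T\}}\lesssim T^{-q/2}+R_n .$$

*Proof.* Values below 2 contribute at most $2^p$, so we may assume $T\ge2$. Let $\tau$ range over $\{T,2T,4T,\dots\}$, and put $I_\tau(a)=\{l\le n:\langle a,X_l\rangle\ge\tau\}$. By the symmetry $a\mapsto-a$, it suffices to bound $\frac1n\mathbb E\sup_a\sum_\tau\tau^p|I_\tau(a)|$.

Use the convention $0/0=0$, and put $U_l=X_l/|X_l|^2$. For $\nu\in\mathbb N_0^n$, let $e_\nu$ be the unit vector in the direction of $\sum_l\nu_lU_l$, or zero if that sum vanishes.

**Step 1: compression.** Fix the sample and $|a|\le1$. We construct vectors $\nu^\tau\in\mathbb N_0^n$, supported on $\{l:X_l\ne0\}$, such that
$$\langle e_{\nu^\tau},X_l\rangle\ge\frac\tau4\ \text{ for }l\in I_\tau(a),\qquad\sum_l\frac{z_l^2}{|X_l|^2}\le8,\quad\text{where }z_l=\Big(\sum_\tau\tau^2\nu_l^\tau\Big)^{1/2}. \tag{23}$$

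Only finitely many of the sets $I_\tau(a)$ are nonempty. Put $\nu^\tau=0$ for the empty ones. Start from $\xi=0$ and go through the other levels $\tau$ in decreasing order. At level $\tau$, as long as some $l\in I_\tau(a)$ has $\langle\xi,X_l\rangle<\tau/2$, replace $\xi$ by $\xi+\frac\tau2U_l$.

Before such an update, $\langle a-\xi,X_l\rangle\ge\tau/2$. So the update decreases $|a-\xi|^2$ by at least $\tau^2/(4|X_l|^2)$. Hence the procedure terminates, and $|\xi|\le2$ throughout. If index $l$ is used $N_{\tau,l}$ times at level $\tau$, then
$$\sum_{\tau,l}N_{\tau,l}\,\tau^2/|X_l|^2\le4 .$$

At the end of level $\tau$ we have $\xi=\frac\tau2\sum_l\nu^\tau_lU_l$, with the integers $\nu_l^\tau=\sum_{\tau'\ge\tau}N_{\tau',l}\,\tau'/\tau$. The stopping rule and $|\xi|\le2$ give the first part of (23). The second part follows from $\sum_\tau\tau^2\nu_l^\tau\le2\sum_\tau\tau^2N_{\tau,l}$.

**Step 2: a union bound.** Fix $\tau$ and let $\varepsilon=q/2-p>0$. For deterministic $\nu\in\mathbb N_0^n$ put
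$$L(\nu)=\sum_l\log_2(1+\nu_l),\qquad B_\tau(\nu)=\#\{l:\ \nu_l=0,\ \langle e_\nu,X_l\rangle\ge\tau/4\}.$$
Given the $X_l$ with $\nu_l>0$, the variable $B_\tau(\nu)$ is binomial, with at most $n$ trials and success probability at most $(4/\tau)^q$. Hence
$$\mathbb E\,\tau^{\varepsilon B_\tau(\nu)}\le\exp(4^qn\tau^{\varepsilon-q}).$$
Since $\tau\ge2$, we also have
$$\sum_\nu\tau^{-(q+2)L(\nu)}\le\Big(1+\tau^{-q}\sum_{i\ge2}i^{-2}\Big)^n\le\exp(n\tau^{-q}).$$
So the nonnegative variable
$$D_\tau=\sup_\nu\Big(B_\tau(\nu)-\frac{q+2}\varepsilon L(\nu)\Big)$$
satisfies $\mathbb E\,\tau^{\varepsilon D_\tau}\le\exp(Cn\tau^{\varepsilon-q})$. By Jensen's inequality, $\mathbb ED_\tau\lesssim n\tau^{\varepsilon-q}$. Therefore
$$\sum_\tau\tau^p\,\mathbb ED_\tau\lesssim nT^{-q/2}. \tag{24}$$

**Step 3: summation.** The support of $\nu$ has at most $L(\nu)$ elements. So (23) gives
$$|I_\tau(a)|\le B_\tau(\nu^\tau)+L(\nu^\tau)\le D_\tau+CL(\nu^\tau).$$
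The integer $\nu_l^\tau$ is at most $z_l^2/\tau^2$, and hence vanishes for $\tau>z_l$. Thus
$$\sum_\tau\tau^pL(\nu^\tau)\le\sum_l\sum_{\tau\le z_l}\tau^p\log_2(1+z_l^2/\tau^2)\lesssim\sum_lz_l^p .$$
By Hölder's inequality and (23), $\|z\|_{\ell_p}\le\sqrt8\,\|(|X_l|)_{l\le n}\|_{\ell_s}$. This bound does not depend on $a$. Together with (24), it proves the lemma. ∎

## 6. Proofs of the main results

**Proof of Theorem 1.** Let $\mu_n'$ be the empirical measure of $X_{n+1},\dots,X_{2n}$. By duality, $\mathrm{PW}^p_{p,k}(\mu_n,\cdot)$ is a supremum of affine functionals. So Jensen's inequality and (8) give
$$\mathbb E\,\mathrm{PW}^p_{p,k}(\mu_n,\mu)\le\mathbb E\,\mathrm{PW}^p_{p,k}(\mu_n,\mu_n')\lesssim\mathbb E\sup_E\sum_tt^pF_t(\lambda_E^{\mathbf1},m_E),$$
where $\mathbf 1=(1,\dots,1)$. Split the sum at $T=\max(1,\Delta^{-1/q})$.

*Shells with $t\le T$.* Exchanging $X_l$ and $X_{n+l}$ preserves both $m_E$ and the law of the sample. So we may replace $\mathbf1$ by independent uniform signs. Apply Proposition 6, Jensen's inequality and Lemma 7. Since $1-r\ge\frac12$ and $q>2p$, these shells contribute at most
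$$C\sum_{t\le T}t^p\big(\mathbb E\gamma_t+(\mathbb Ew_t)^{1-r}n^{-r}\big)\lesssim(\sqrt\Delta+n^{-r})\sum_tt^{p-q/2}(1+\log t)\lesssim\sqrt\Delta+n^{-r}.$$
Here $t$ runs over powers of 3, so the last sum converges.

*Shells with $t>T$.* These have $t\ge3$, and
$$F_t(\lambda^{\mathbf1}_E,m_E)\lesssim m_E\{|y|_\infty\ge t/9\}.$$
For the terms with $i\ge1$, this follows from (7). For $i=0$, it holds because $\lambda_E^{\mathbf1}$ has total mass zero, while each $\varphi_Q\varphi_{Q'}$ takes values in $[0,1]$ and is constant on $\{|y|_\infty\le t/9\}$. Hence
$$\sum_{t>T}t^pF_t(\lambda^{\mathbf1}_E,m_E)\lesssim\int|y|_\infty^p\,1_{\{|y|_\infty\ge T/9\}}\,m_E(dy).$$
Each coordinate of $Ex$ has the form $\langle a,x\rangle$ with $|a|\le1$. By Lemma 8, the expected supremum of the right side is at most $C(T^{-q/2}+R_n)\le C(\sqrt\Delta+R_n)$.

Adding the two contributions and undoing the normalization $\sigma=1$ proves the theorem. ∎

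**Proof of Corollary 2.** We have $\sigma\le M$. Since $s\ge2p$,
$$R_n\le\frac1n\,\mathbb E\Big(\sum_{l\le n}|X_l|^{2p}\Big)^{1/2}\le M^pn^{-1/2}.$$
So Theorem 1 and Jensen's inequality give the upper bounds.

The lower bounds come from the usual examples [9]. If $\mu$ is uniform on two antipodal unit vectors $\pm e$, then $\mathrm{PW}_{p,k}^p(\mu_n,\mu)=2^p|\mu_n\{e\}-\frac12|$. This is at least $cn^{-1/2}$ with probability at least $c$.

If $\mu$ is uniform on the unit ball of a $k$-dimensional subspace, then the balls of radius $(2n)^{-1/k}$ around the sample points cover at most half of the mass. So $\mathrm{PW}_{p,k}^p(\mu_n,\mu)\ge\frac12(2n)^{-p/k}$. ∎

**Proof of Corollary 3.** Let $\mathbf g$ be standard Gaussian in $\mathbb R^d$, independent of $X$. For $\ell\ge2$,
$$c\sqrt\ell\,(\mathbb E|X|^\ell)^{1/\ell}\le\|\langle\mathbf g,X\rangle\|_{L^\ell}\le\ell\,(\mathbb E|\mathbf g|^\ell)^{1/\ell}\le C\ell(\sqrt d+\sqrt\ell).$$
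Thus $(\mathbb E|X|^\ell)^{1/\ell}\lesssim\sqrt{d\ell}+\ell$. Take $q=2p+1$, so that $\sigma\lesssim1$ and $M\lesssim\sqrt d$.

If $p<2$, the choice $\ell=s$ gives $R_n\lesssim(d/n)^{p/2}\le\sqrt{d/n}$. If $p\ge2$, the choice $\ell=p+\log n$ gives
$$R_n^{1/p}\lesssim n^{-1/p}\big(\sqrt{d\log n}+\log n\big)\lesssim n^{-1/p}\sqrt{d\log n}+n^{-1/(2p)}.$$
Theorem 1 now gives the stated bound, and with it the sufficiency of the two conditions.

For necessity, let $Y$ be uniform on $\{-1,1\}^d$. By Khintchine's inequality, $\|\langle a,Y\rangle\|_{L^\ell}\le\sqrt\ell$ for $|a|\le1$ and $\ell\ge1$.

First take $X=Y$. Comparing means,
$$\mathbb E\,\mathrm{PW}_{p,k}(\mu_n,\mu)\ge\mathbb E\Big|\frac1n\sum_{l\le n}X_l\Big|\ge c\sqrt{d/n}.$$
So $d=o(n)$ is necessary.

Next take $X=\sqrt{\log n}\,BY$, where $B$ is an independent Bernoulli variable with mean $1/n$. Then
$$\|\langle a,X\rangle\|_{L^\ell}\le n^{-1/\ell}\sqrt{\ell\log n}\le\ell,$$
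so $\mu\in\mathcal B_d$. With probability at least $1-1/e$, some sample point has norm $\sqrt{d\log n}$. Project onto its direction and compare the $L^p$ norms of the two marginals. On this event,
$$\mathrm{PW}_{p,k}(\mu_n,\mu)\ge n^{-1/p}\sqrt{d\log n}-n^{-1/p}\sqrt{p\log n}.$$
The last term tends to zero, so $d\log n=o(n^{2/p})$ is necessary. ∎
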